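# A short proof of the Runge theorem with remote forcing for linearized resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki and Sueur proved that solutions of the linearized resistive MHD system in a bounded domain of arbitrary topology can be approximated by whole-space solutions driven by remote forcing. Their error bound grows like $e^{\rho_0t}$, and their cost is doubly exponential in the accuracy. We give a short proof of a stronger statement, with error uniform in time and singly exponential cost. It uses a Green formula with two boundary terms, a scalar Carleman estimate proved here in full, and a duality argument.

## 1. Introduction

### 1.1 Setting

The setting is that of [HS]. All fields are real; complex data are handled by taking real and imaginary parts. We write $\|\cdot\|_{\mathcal O}$ and $\langle\cdot,\cdot\rangle_{\mathcal O}$ for the norm and scalar product of $L^2(\mathcal O)$, omitting the subscript when the set is clear. The space $L^2_\sigma(\mathcal O)$ consists of the divergence-free $L^2$ fields with zero normal trace. We regard $L^2(\mathcal O)$ as a subspace of $L^2(\mathbb R^3)$ by zero extension, so that $L^2_\sigma(\mathcal O)\subset L^2_\sigma(\mathbb R^3)$. The operator $\operatorname{rot}$ acts on each member of a pair of fields.

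Let $D\subset\mathbb R^3$ be a bounded smooth domain with outer normal $n$. Let $Y\Subset\mathbb R^3\setminus\overline D$ be a bounded smooth open set, and let $\mathcal B$ be a ball containing $\overline D\cup\overline Y$. Assume that $Y$ meets every component of
$$\Omega=\mathcal B\setminus\overline D.$$
Forcings take values in $\mathcal Y=L^2(Y)^3\times L^2_\sigma(Y)$.

Let $X_{\rm har}$ be the finite-dimensional space of curl-free fields in $C^\infty(\overline D)^3\cap L^2_\sigma(D)$, and let $\mathscr X$ be its orthogonal complement in $L^2_\sigma(D)$. We are given a background field $H_*\in X_{\rm har}$ and a compactly supported, divergence-free extension $h\in W^{1,\infty}(\mathbb R^3)^3$ of it, called $\tilde H_*$ in [HS]. Put
$$K(u,B)=\big(-h\cdot\nabla B-B\cdot\nabla h,\ \operatorname{rot}(h\times u)\big).$$

The MHD operator $S$ acts in $L^2_\sigma(D)\times\mathscr X$. Its domain $D(S)$ consists of the pairs $V=(v,H)\in H^2(D)^6$ in this space with $v=0$ and $\operatorname{rot}H\times n=0$ on $\partial D$. It is given by
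$$SV=\operatorname{rot}\operatorname{rot}V+KV+(\nabla q,0).\tag{1}$$
Here $q$ is the mean-zero function that puts the first component in $L^2_\sigma(D)$, so $\|q\|_{H^1(D)}\le C\|V\|_{H^2(D)}$. Recall that $\operatorname{rot}\operatorname{rot}=-\Delta$ on divergence-free fields.

Let $\dot{\mathcal H}^1$ be the space of pairs of divergence-free fields in $L^6(\mathbb R^3)$ with gradient in $L^2$. The smallness threshold for $H_*$ in [HS, Remark 2.3] is chosen so that $-S$ generates a $C_0$-semigroup and
$$\|\nabla U\|^2+\langle KU,U\rangle\ge\tfrac12\|\nabla U\|^2\qquad(U\in\dot{\mathcal H}^1).\tag{2}$$
We assume these two properties and use smallness in no other way.

The forced whole-space system for $U=(u,B)$ is
$$\partial_tU-\Delta U+KU+(\nabla p,0)=(f+i,\ g+j),\qquad \operatorname{div}u=\operatorname{div}B=0.\tag{3}$$
As in [HS], the initial value of $U$ is not prescribed. Constants $C,c>0$ depend only on $D,Y,\mathcal B,h$.

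**Theorem 1.** *There are $C,\varepsilon_0>0$ with the following property. For every $0<\varepsilon<\varepsilon_0$, $V_0\in D(S)$ and $H_*'\in X_{\rm har}$, there exist $(f,g)\in C^\infty([0,\infty);\mathcal Y)$, $(i,j)\in\mathcal Y$ and a solution $U$ of (3) on $[0,\infty)\times\mathbb R^3$ such that, for all $t\ge0$,*
$$\|e^{-tS}V_0+(0,H_*')-U(t)\|_D\le C\varepsilon\big(\|SV_0\|_D+\|H_*'\|_D\big),$$
$$\|(f,g)(t)\|_Y\le \exp\big(C\varepsilon^{-3}\log\tfrac1\varepsilon\big)\|SV_0\|_D,\qquad
\|(i,j)\|_Y\le \exp\big(C\varepsilon^{-2}\log\tfrac1\varepsilon\big)\|H_*'\|_D.$$
*The solution $U$ is the sum of an element of $C^\infty([0,\infty);H^2(\mathbb R^3)^6)$ and a stationary element of $\dot{\mathcal H}^1$.*

### 1.2 Previous results and what is new

Rüland and Salo [RS] proved quantitative Runge theorems for elliptic equations. For the unsteady Stokes system, Higaki and Sueur [HS0] proved a qualitative theorem. Higaki [H] proved a quantitative one for domains with connected complement, using unforced approximants that may grow at infinity.

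For the present problem, the best previous result, and the only proof I know, is [HS, Theorem 1.1]. The bounds compare as follows, with the norms of the data omitted. In [HS], $\rho_0\in(0,1)$ is arbitrary and $\nu$ is unspecified.

| | [HS, Theorem 1.1] | Theorem 1 |
|---|---|---|
| Error, evolving part | $C\varepsilon e^{\rho_0t}$ | $C\varepsilon$ |
| Error, stationary part | $C\varepsilon$ | $C\varepsilon$ |
| Cost of $(f,g)$ | $\exp(C\exp(\varepsilon^{-\nu}))\,e^{\rho_0t}$ | $\exp(C\varepsilon^{-3}\log\frac1\varepsilon)$ |
| Cost of $(i,j)$ | $\exp(C\varepsilon^{-\nu})$ | $\exp(C\varepsilon^{-2}\log\frac1\varepsilon)$ |

Thus Theorem 1 implies [HS, Theorem 1.1] for every $\rho_0$, with $\nu=4$.

The proof in [HS] extends the initial data solenoidally and splits a Dunford integral into high and low frequencies. At each low frequency it proves a qualitative Runge theorem, truncates a singular value expansion, and estimates boundary terms containing two adjoint pressures. It then makes the controls continuous in the frequency. Unique continuation comes from adapting the three-cylinder inequality of [LW] and the propagation of smallness of [ARRV]. The stationary part is treated separately.

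Three observations replace these steps.

1. **Use the boundary conditions of the target.** If $(\varphi,\Psi)$ is the adjoint state, Green's formula then contains only the traces of $\varphi$ and $\operatorname{rot}\Psi$. No adjoint pressure appears, and the data can be extended by zero.
2. **Reduce to scalar inequalities.** Outside $D$, each component of $(\varphi,\operatorname{rot}\varphi,\operatorname{rot}\Psi)$ satisfies a pointwise heat or Laplace inequality, although $h$ is only Lipschitz. One elementary Carleman estimate therefore suffices.
3. **Work on the whole time axis.** The Carleman weight can then be independent of time, and no frequency analysis is needed. The same argument covers the stationary case.

Several ingredients are borrowed. Deriving approximation costs from unique continuation by duality goes back to Robbiano [R] and [RS]. The subtraction of a free evolution is taken from [HS], where the two curls and Tikhonov's formula also appear. Badra and Takahashi [BT] used $\operatorname{rot}\Psi$ to prove uniqueness for an adjoint MHD system. The Carleman computation is the classical one of Hörmander and Fursikov–Imanuvilov [FI]; see [BCD] for logarithmic stability of stationary flows by Carleman estimates.

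### 1.3 Quoted facts

Besides basic Sobolev space and semigroup theory, we use three classical facts.

**(F1)** $\|H\|_D\le C\|\operatorname{rot}H\|_D$ for $H\in H^1(D)^3\cap\mathscr X$ [FT].

**(F2)** Suppose $-A$ generates an analytic semigroup and, for every $\eta>0$, $\|A_1x\|\le\eta\|Ax\|+C_\eta\|x\|$ on $D(A)$. Then $-(A+A_1)$, with domain $D(A)$, generates an analytic semigroup [EN, Theorem III.2.10].

**(F3)** Let $\mathcal O$ be a bounded smooth domain and let $\mathcal O_0\Subset\mathcal O$ be open and nonempty. There is $\beta_0\in C^\infty(\overline{\mathcal O})$ with $\beta_0>0$ in $\mathcal O$, $\beta_0=0$ on $\partial\mathcal O$, and $\nabla\beta_0\ne0$ on $\overline{\mathcal O}\setminus\mathcal O_0$ [FI, Lemma 1.1], [C, Lemma 2.68]. One takes a Morse function and moves its critical points into $\mathcal O_0$ by a diffeomorphism.

## 2. The whole-space problem

From now on the time set $I$ is either $\mathbb R$ or a single point. In the second case $\partial_t=0$ and $L^2(I\times\mathcal O)=L^2(\mathcal O)$. The symbol $\nabla$ always denotes the spatial gradient.

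Let $\mathbb P$ be the orthogonal projection of $L^2(\mathbb R^3)^6$ onto $\mathcal H=L^2_\sigma(\mathbb R^3)\times L^2_\sigma(\mathbb R^3)$. The formal adjoint of $K$ is
$$K'(\varphi,\Psi)=\Big(\operatorname{rot}\Psi\times h,\ \ h\cdot\nabla\varphi-\sum_k\varphi_k\nabla h_k\Big).$$
Since $h$ has compact support, Sobolev's inequality gives $\|KU\|+\|K'U\|\le C\|\nabla U\|$. Put
$$L=-\Delta+\mathbb PK,\qquad L'=-\Delta+\mathbb PK'.$$
By (F2), $-L$ and $-L'$, with domain $H^2\cap\mathcal H$, generate analytic semigroups on $\mathcal H$. On this domain $\langle LU,W\rangle=\langle U,L'W\rangle$.

**Lemma 2.** *There are linear maps $G\mapsto U=\mathcal RG$ and $E\mapsto W=\mathcal R'E$ from $L^2(I\times\mathcal B)^6$ to $L^2(I;\dot{\mathcal H}^1)$ such that*
$$\partial_tU+LU=\mathbb PG,\qquad-\partial_tW+L'W=\mathbb PE,\qquad\langle U,E\rangle_{I\times\mathcal B}=\langle G,W\rangle_{I\times\mathcal B}.$$
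*Moreover $\|(\partial_tU,\nabla U,\nabla^2U)\|_{I\times\mathbb R^3}\le C\|G\|$, and likewise for $W$ and $E$. If $I=\mathbb R$, then $U\in C(\mathbb R;\mathcal H)$.*

*Proof.* Let $I$ be a point. By (2), the Lax–Milgram theorem applies on $\dot{\mathcal H}^1$ to the form $\langle\nabla U,\nabla W\rangle+\langle KU,W\rangle$ and to its transpose. This gives $U$, $W$, the duality identity and the gradient bounds. Since $-\Delta U=\mathbb P(G-KU)$, we also have $\|\nabla^2U\|\le C\|G\|$. The same argument applies to $W$.

Let $I=\mathbb R$. For $G,E\in C_c^\infty(\mathbb R;L^2(\mathcal B)^6)$ set
$$U(t)=\int_0^\infty e^{-sL}\mathbb PG(t-s)\,ds,\qquad W(t)=\int_0^\infty e^{-sL'}\mathbb PE(t+s)\,ds.$$
These solve the equations and are smooth in $t$ with values in $H^2\cap\mathcal H$. Also, $U$ vanishes near $t=-\infty$ and $W$ near $t=+\infty$. Integrating $\frac d{dt}\langle U,W\rangle=\langle G,W\rangle-\langle U,E\rangle$ gives the duality identity.

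At each time, (2) and Sobolev's inequality give
$$\tfrac d{dt}\|U\|^2+\|\nabla U\|^2\le C\|G\|\,\|\nabla U\|.\tag{4}$$
Taking the squared norm of $\partial_tU-\Delta U=\mathbb P(G-KU)$ gives
$$\|\partial_tU\|^2+\|\nabla^2U\|^2+\tfrac d{dt}\|\nabla U\|^2\le C\big(\|G\|^2+\|\nabla U\|^2\big).$$
Integrating these inequalities in turn proves the stated bound, together with $\sup_t\|U(t)\|\le C\|G\|_{\mathbb R\times\mathcal B}$. Reversing time gives the bounds for $W$. Both maps now extend by density. ∎

Define the bounded operator
$$T:L^2(I;\mathcal Y)\to L^2(I\times D)^6,\qquad TF=(\mathcal RF)|_{I\times D}.$$
For $E\in L^2(I\times D)^6$ we always write
$$W=(\varphi,\Psi)=\mathcal R'E,\qquad Z=(\varphi,\zeta,\omega)=(\varphi,\operatorname{rot}\varphi,\operatorname{rot}\Psi).$$
Lemma 2 and Sobolev's inequality give
$$\|Z\|_{L^2(I;H^1(\mathcal B))}\le C\|E\|,\qquad \langle F,W\rangle_{I\times Y}=\langle F,T^*E\rangle\quad\text{for }F\in L^2(I;\mathcal Y).\tag{5}$$

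## 3. Green's formula

We first record the decay of the local solution. Since $\operatorname{rot}h=0$ in $D$,
$$K(v,H)=\big(h\times\operatorname{rot}H-\nabla(h\cdot H),\ \operatorname{rot}(h\times v)\big)\quad\text{in }D.\tag{6}$$
For $V\in D(S)$, integration by parts therefore gives $\langle KV,V\rangle_D=0$. By Poincaré's inequality and (F1),
$$\langle SV,V\rangle_D=\|\nabla v\|_D^2+\|\operatorname{rot}H\|_D^2\ge c\|V\|_D^2.$$
Hence $\|e^{-tS}\|\le e^{-ct}$ and $\|V\|_D\le C\|SV\|_D$. The space $D(S)$ is complete for both the $H^2$ norm and the weaker graph norm, so these norms are equivalent. It follows that
$$\|e^{-tS}V_0\|_{H^2(D)}+\|\partial_te^{-tS}V_0\|_D\le Ce^{-ct}\|SV_0\|_D.\tag{7}$$

We shall approximate two targets $X$, each with a size $N$:

- **(a)** $I$ is a point, $X=(0,H_*')$ and $N=\|H_*'\|_D$.
- **(b)** $I=\mathbb R$, $X(t)=\mathbf 1_{t>0}\,(e^{-tS}V_0-e^{-tL}V_0)|_D$ and $N=\|SV_0\|_D$.

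In (b), $e^{-tL}$ acts on the zero extension of $V_0$, which lies in $\mathcal H$. We have $X\in L^2(\mathbb R\times D)^6$ by (7), by (4) with $G=0$, and by Sobolev's inequality.

**Lemma 3.** *In both cases, for all $E\in L^2(I\times D)^6$,*
$$|\langle X,E\rangle_{I\times D}|\le CN\|Z\|_{I\times\partial D}.$$

*Proof.* Let $V=(v,H)$ belong to $D(S)$ or to $\{0\}\times X_{\rm har}$. In the latter case set $SV=0$; by (6), formula (1) still holds, with $q=h\cdot H$. At a fixed time define
$$\Gamma(V,W)=\langle V,L'W\rangle_D-\langle SV,W\rangle_D.$$
The zero extension of $V$ lies in $\mathcal H$, so we may drop $\mathbb P$ from $L'$ here. Also $\langle V,K'W\rangle_D=\langle KV,W\rangle_D$, because $v=0$ and $h\cdot n=0$ on $\partial D$. For the second-order terms we use
$$\int_D(a\cdot\operatorname{rot}\operatorname{rot}b-b\cdot\operatorname{rot}\operatorname{rot}a)=\int_{\partial D}\big((a\times n)\cdot\operatorname{rot}b+(\operatorname{rot}a\times n)\cdot b\big).$$
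Since $v=0$ and $\operatorname{rot}H\times n=0$ on $\partial D$, and $\operatorname{div}\varphi=0$, we obtain
$$\Gamma(V,W)=\int_{\partial D}\big((\operatorname{rot}v\times n-qn)\cdot\varphi+(H\times n)\cdot\omega\big).$$
By the trace theorem,
$$|\Gamma(V,W)|\le C\|V\|_{H^2(D)}\|Z\|_{\partial D}.\tag{8}$$

In case (a), $\langle X,E\rangle_D=\langle X,\mathbb PE\rangle=\Gamma(X,W)$. Since $X_{\rm har}$ is finite-dimensional, $\|X\|_{H^2(D)}\le CN$, and (8) proves the claim.

In case (b), both sides of the claim are continuous in $E$ by (5), so we may assume $E\in C_c^\infty(\mathbb R;L^2(D)^6)$. Put $V(t)=e^{-tS}V_0$. Since $\partial_tW=L'W-\mathbb PE$, for $t>0$ we have
$$\tfrac d{dt}\langle V-e^{-tL}V_0,\,W\rangle_{\mathbb R^3}=\Gamma(V,W)-\langle X,E\rangle_D.$$
The scalar product on the left vanishes at $t=0$ and for large $t$. Thus
$$\langle X,E\rangle_{\mathbb R\times D}=\int_0^\infty\Gamma(V,W)\,dt,$$
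and the claim follows from (7), (8) and the Cauchy–Schwarz inequality. ∎

## 4. Controlling the boundary values from $Y$

Fix an open set $Y_0\Subset Y$ meeting each of the finitely many components of $\Omega$. Applying (F3) in each component gives $\beta_0\in C^\infty(\overline\Omega)$, positive in $\Omega$, zero on $\partial\Omega$, and without critical points on $\overline\Omega\setminus Y_0$. Write $\beta_0''$ for its Hessian, and set
$$\beta=e^{\mu\beta_0}-1,\qquad m=\kappa\mu e^{\mu\beta_0},\qquad\kappa=1+\max|\beta_0''|.$$
Fix $\mu\ge1$ so large that $\mu|\nabla\beta_0|^2>2\kappa$ on $\overline\Omega\setminus Y_0$. Since $\beta''=\mu e^{\mu\beta_0}(\beta_0''+\mu\nabla\beta_0\otimes\nabla\beta_0)$, we have
$$\beta''+m\,\mathrm{Id}\ge\mathrm{Id}\ \text{ on }\overline\Omega,\qquad(\beta''-m\,\mathrm{Id})(\nabla\beta,\nabla\beta)\ge c\ \text{ on }\overline\Omega\setminus Y_0.\tag{9}$$

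**Lemma 4 (Carleman estimate).** *Let $P=\alpha\partial_t+\Delta$ with $\alpha\in\{0,1\}$. Suppose that $z\in L^2(I;H^1(\Omega))$ vanishes for $x$ outside a compact subset of $\Omega$, and that $Pz\in L^2(I\times\Omega)$. Then, for $\tau\ge\tau_0$,*
$$\tau\|e^{\tau\beta}\nabla z\|^2+\tau^3\|e^{\tau\beta}z\|^2\le C\|e^{\tau\beta}Pz\|^2+C\tau^3\|e^{\tau\beta}z\|^2_{I\times Y_0}.$$
*Unmarked norms are over $I\times\Omega$. The constants $C,\tau_0$ are independent of $z$ and its support.*

*Proof.* By cutting off in time and mollifying, we may assume that $z$ is smooth and compactly supported. Put $w=e^{\tau\beta}z$, $b=\Delta\beta+2m$, and
$$P_1w=\Delta w+\tau^2|\nabla\beta|^2w,\qquad P_2w=\alpha\partial_tw-2\tau\nabla\beta\cdot\nabla w-\tau bw.$$
Then $P_1w+P_2w=e^{\tau\beta}Pz-2\tau mw$, so
$$\langle P_1w,P_2w\rangle\le\tfrac14\|P_1w+P_2w\|^2\le\|e^{\tau\beta}Pz\|^2+C\tau^2\|w\|^2.$$
We compute the left side by integration by parts. The terms containing $\partial_tw$ vanish because $\beta$ is independent of $t$. The others give
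$$\langle\Delta w,P_2w\rangle=2\tau\iint(\beta''+m\,\mathrm{Id})(\nabla w,\nabla w)-\frac\tau2\iint(\Delta b)\,w^2,$$
$$\langle\tau^2|\nabla\beta|^2w,P_2w\rangle=2\tau^3\iint(\beta''-m\,\mathrm{Id})(\nabla\beta,\nabla\beta)\,w^2.$$
By (9),
$$\tau\|\nabla w\|^2+\tau^3\|w\|^2\le C\|e^{\tau\beta}Pz\|^2+C\tau^2\|w\|^2+C\tau^3\|w\|_{I\times Y_0}^2.$$
For large $\tau$ the middle term on the right is absorbed. Finally, $e^{\tau\beta}|\nabla z|\le|\nabla w|+C\tau|w|$. ∎

**Proposition 5.** *There is $C_0>0$ such that, for all small $\delta>0$ and all $E\in L^2(I\times D)^6$,*
$$\|Z\|_{I\times\partial D}\le C\delta^{1/2}\big(\|E\|+M_\delta\|T^*E\|\big),\qquad M_\delta=\delta^{-C_0/\delta}.$$

*Proof.* **Step 1: scalar inequalities.** Take the curl of $-\partial_tW+L'W=\mathbb PE$. We have $\operatorname{rot}\mathbb P=\operatorname{rot}$, and $E=0$ in $\Omega$. The second component of $K'W$ equals
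$$\sum_kh_k(\partial_k\varphi+\nabla\varphi_k)-\nabla(h\cdot\varphi),$$
so its curl involves only first derivatives of $h$. Together with $\operatorname{div}\varphi=0$, this gives in $I\times\Omega$
$$\begin{aligned}
\Delta\varphi&=-\operatorname{rot}\zeta,\\
(\partial_t+\Delta)\zeta&=h\cdot\nabla\omega-\omega\cdot\nabla h,\\
(\partial_t+\Delta)\omega&=h\cdot\nabla\zeta+\sum_k\nabla h_k\times(\partial_k\varphi+\nabla\varphi_k).
\end{aligned}$$
Thus each of the nine components $z$ of $Z$ satisfies $|Pz|\le C(|Z|+|\nabla Z|)$ almost everywhere, with $\alpha=0$ or $\alpha=1$.

**Step 2: the estimate on $Y_0$.** Take $0\le\theta\in C_c^\infty(Y)$ with $\theta=1$ on $Y_0$. The field
$$F_Z=\big(\theta\varphi+\operatorname{rot}(\theta\zeta),\ \operatorname{rot}(\theta\omega)\big)$$
belongs to $L^2(I;\mathcal Y)$. Integration by parts and (5) give
$$\|Z\|_{I\times Y_0}^2\le\iint\theta|Z|^2=\langle F_Z,W\rangle=\langle F_Z,T^*E\rangle\le C\|E\|\,\|T^*E\|.\tag{10}$$

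**Step 3: from $Y_0$ to $\Omega_\delta=\{x\in\Omega:\beta\ge3\delta\}$.** Let $\chi=\chi_0(\beta/\delta)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By Step 1,
$$|P(\chi z)|\le C\big(|\chi Z|+|\nabla(\chi Z)|\big)+C\delta^{-2}\mathbf 1_{\{\beta\le2\delta\}}\big(|Z|+|\nabla Z|\big).$$
Apply Lemma 4 to each $\chi z$ and sum. The terms in $\chi Z$ and $\nabla(\chi Z)$ are absorbed once $\tau$ exceeds a constant independent of $\delta$. Using (5), we get
$$e^{3\tau\delta}\|Z\|_{I\times\Omega_\delta}\le\|e^{\tau\beta}\chi Z\|_{I\times\Omega}\le C\delta^{-2}e^{2\tau\delta}\|E\|+Ce^{C\tau}\|Z\|_{I\times Y_0}.$$
Choose $\tau=3\delta^{-1}\log(1/\delta)$, so that $e^{-\tau\delta}=\delta^3$. By (10) and Young's inequality, for a suitable $C_0$,
$$\|Z\|_{I\times\Omega_\delta}\le C\delta\|E\|+\delta^{-C/\delta}\|E\|^{1/2}\|T^*E\|^{1/2}\le C\delta\big(\|E\|+M_\delta\|T^*E\|\big).\tag{11}$$

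**Step 4: from $\Omega_\delta$ to $\partial D$.** On $\partial D$ we have $\beta=0$ and $\partial_n\beta>0$. Hence there is a constant $a$ such that, for small $\delta$, the point $x+sn(x)$ lies in $\Omega_\delta$ whenever $x\in\partial D$ and $a\delta<s<2a\delta$. Along almost every normal segment,
$$|Z(x)|^2\le2|Z(x+sn)|^2+2s\int_0^s|\nabla Z(x+rn)|^2\,dr.$$
Average over $s\in(a\delta,2a\delta)$ and integrate over $I\times\partial D$. This gives
$$\|Z\|_{I\times\partial D}^2\le C\delta^{-1}\|Z\|^2_{I\times\Omega_\delta}+C\delta\|\nabla Z\|_{I\times\Omega}^2.$$
The proposition follows from (11) and (5). ∎

## 5. Proof of Theorem 1

**Duality.** Let $X$ be either target of Section 3, and let $\delta$ be small. Define the forcing by Tikhonov's formula:
$$E=(1+M_\delta^2TT^*)^{-1}X,\qquad F=M_\delta^2T^*E.$$
Then $X-TF=E$. By Lemma 3 and Proposition 5,
$$\|E\|^2+M_\delta^2\|T^*E\|^2=\langle X,E\rangle\le CN\delta^{1/2}\big(\|E\|+M_\delta\|T^*E\|\big).$$
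Hence $\|E\|+M_\delta\|T^*E\|\le CN\delta^{1/2}$, that is,
$$\|X-TF\|_{I\times D}\le C\delta^{1/2}N,\qquad\|F\|_{I\times Y}\le C\delta^{1/2}M_\delta N.\tag{12}$$

**The stationary part.** Apply (12) in case (a) with $\delta=\varepsilon^2$. Put $(i,j)=F$ and $U_{\rm st}=\mathcal RF$. Then $LU_{\rm st}=\mathbb P(i,j)$ and
$$\|(0,H_*')-U_{\rm st}\|_D\le C\varepsilon\|H_*'\|_D.$$
Since $M_\delta=\exp(2C_0\varepsilon^{-2}\log\frac1\varepsilon)$, the bound on $(i,j)$ follows.

**The evolving part.** Apply (12) in case (b) with $\delta=\varepsilon^3$. For $t>0$ put
$$V(t)=e^{-tS}V_0,\qquad \widehat U(t)=e^{-tL}V_0+(\mathcal RF)(t).$$
Then $\widehat U\in L^2_{\rm loc}((0,\infty);H^2\cap\mathcal H)$ solves $\partial_t\widehat U+L\widehat U=\mathbb PF$, and
$$\|V-\widehat U\|_{(0,\infty)\times D}\le C\varepsilon^{3/2}N.$$

Averaging in time gives both smoothness and pointwise bounds. Fix $0\le k\in C_c^\infty(0,1)$ with $\int k=1$. For a function $G$ with values in a Hilbert space, put
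$$G^\varepsilon(t)=\int_0^1k(s)G(t+\varepsilon s)\,ds\qquad(t\ge0).$$
This function is smooth on $[0,\infty)$, and $\|G^\varepsilon(t)\|\le C\varepsilon^{-1/2}\|G\|_{L^2(0,\infty)}$ by Cauchy–Schwarz.

Set $(f,g)=F^\varepsilon\in C^\infty([0,\infty);\mathcal Y)$. Since $L$ is independent of time, $\widehat U^\varepsilon\in C^\infty([0,\infty);H^2\cap\mathcal H)$ solves
$$\partial_t\widehat U^\varepsilon+L\widehat U^\varepsilon=\mathbb P(f,g).$$
By (7), $\|\partial_tV\|_D\le CN$. Therefore, for every $t\ge0$,
$$\|V(t)-\widehat U^\varepsilon(t)\|_D\le\|V(t)-V^\varepsilon(t)\|_D+\|(V-\widehat U)^\varepsilon(t)\|_D\le C\varepsilon N.$$
By (12),
$$\|(f,g)(t)\|_Y\le C\varepsilon M_\delta N=C\varepsilon\exp\big(3C_0\varepsilon^{-3}\log\tfrac1\varepsilon\big)N,$$
which gives the bound on $(f,g)$.

**Conclusion.** The field $U=\widehat U^\varepsilon+U_{\rm st}$ satisfies the error bound of the theorem and
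$$\partial_tU-\Delta U=\mathbb P\big((f+i,\ g+j)-KU\big).$$
In the first component, removing $\mathbb P$ produces a pressure gradient. In the second, $g+j-\operatorname{rot}(h\times u)$ already lies in $L^2_\sigma(\mathbb R^3)$, so $\mathbb P$ leaves it unchanged. Hence $U$ solves (3). ∎
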